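# How fast can a local boundary condition absorb waves scattered by a rough surface?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandler-Wilde and Monk [6] conjectured that a perfectly matched layer (PML) above a sound-soft rough surface converges exponentially on compact sets. Lu, Shen and Zhang [13] found that for periodic structures the rate can fall to fourth order at half-integer wavenumbers, and they asked for a truncation that is uniformly accurate in the wavenumber. We give such a truncation and prove that its rate is optimal. First, a PML discretized by $N$ linear elements on an explicit graded mesh has local error $O(N^6e^{-2\pi\sqrt N})$. This holds in two and three dimensions, uniformly over rough surfaces and over any compact interval of positive wavenumbers. Second, every local absorbing boundary condition of order $N$ has worst-case local error at least $cN^{-12}e^{-2\pi\sqrt N}$. For stable conditions in two dimensions, sinusoidal gratings already force this rate.

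## 1. Introduction

A scattering problem above an unbounded surface must be truncated vertically before it can be discretized. The usual tools are Bérenger's PML [2] and local absorbing boundary conditions in the tradition of Engquist and Majda [8]. Both attach a number $N$ of unknowns to each point of an artificial boundary. This paper determines how much accuracy these unknowns can provide.

The sound-soft rough surface problem is well posed in Sobolev spaces [5] and in weighted Sobolev spaces [4]. In [6] the PML was shown to converge algebraically in the whole strip, and exponential convergence on compact sets was conjectured. For $2\pi$-periodic curves, Zhang proved the conjecture when the wavenumber satisfies $2k\notin\mathbb Z$ [19]. A bound of nearly fourth order in the remaining cases comes from [20]. Lu, Shen and Zhang [13] extended both results to locally perturbed curves and gave a periodic medium for which fourth order is attained; see also [1]. Existing remedies use periodicity, through quadrature in the Floquet parameter [21] or a correction of finitely many Rayleigh modes [17].

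A separate line of work designs discrete layers by rational approximation of the Dirichlet-to-Neumann (DtN) symbol [10, 11, 12]. For the Helmholtz equation, Druskin, Güttel and Knizhnerman [7] found the optimal exponential rate when the spectrum stays away from the branch point of the symbol. Above a rough surface there is no such gap. Moreover, a lower bound for the symbol error does not give one for the local error: above a plane, the PML symbol converges algebraically while the solution converges locally exponentially [6]. Lower bounds for the solution error are known for Padé conditions around bounded obstacles at high frequency [9].

We prove that the best worst-case local error is $e^{-2\pi\sqrt N}$, up to powers of $N$. Thus
$$N=(1+o(1))\Big(\frac{\log(1/\epsilon)}{2\pi}\Big)^2$$
unknowns are necessary and sufficient for accuracy $\epsilon$. The optimal layer combines the midpoint elements of Guddati and Lim [10] with the tapered clustering known in rational approximation [18]. The lower bound ends with an integral inequality in the manner of Newman [15]. The main work is to connect the local scattering error with the symbol in both directions, without losing anything in the exponent.

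Section 2 describes the problem and the main result. Section 3 studies the DtN maps of local conditions and defines the layer. Section 4 proves the upper bound and Section 5 the lower bound. An approximation lemma is deferred to Appendix A.

## 2. Problem description

Let $d\in\{1,2\}$ and write points as $(x,y)\in\mathbb R^d\times\mathbb R$. Fix $0<H<L$ and $\ell>0$. An open set $\Omega$ is *admissible* if $\{y>H/2\}\subset\Omega\subset\{y>-H\}$ and
$$\text{(GC)}\qquad (x,y)\in\Omega\implies(x,y+t)\in\Omega\quad\text{for all }t\ge0 .$$
No smoothness or periodicity is assumed. Put
$$\Omega_t=\Omega\cap\{y<t\},\qquad \Gamma_t=\{y=t\},\qquad D=\Omega_H\cap\{|x|<\ell\}.$$
Let $V$ be the closure in $H^1(\Omega_H)$ of the restrictions of $C_c^\infty(\Omega)$, and let $V'$ be its dual.

A hat denotes the Fourier transform in $x$, and $T_m$ is the multiplier with symbol $m$. Set
$$z=z(\xi)=\sqrt{|\xi|^2-k^2},\qquad z=-i\sqrt{k^2-|\xi|^2}\ \text{ for }|\xi|<k .$$
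The scattering problem is $-\Delta u-k^2u=f$ in $\Omega$ and $u=0$ on $\partial\Omega$, with the radiation condition $\hat u(\xi,y)=e^{-z(y-H)}\hat u(\xi,H)$ for $y>H$. Its weak form is
$$a(u,v):=\int_{\Omega_H}(\nabla u\cdot\nabla v-k^2uv)+\langle T_zu,v\rangle=f(v)\qquad(v\in V).\tag{2.1}$$
Here $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $\Gamma_H$, so $a$ is symmetric.

**Theorem 2.1** (Chandler-Wilde and Monk [5]). *Let $0<k_0\le k\le k_1$. For every admissible $\Omega$ and $f\in V'$, problem (2.1) has a unique solution $u=Gf\in V$. It satisfies $\|u\|_V\le C\|f\|_{V'}$ with $C=C(H,k_0,k_1)$.*

A *local boundary condition of order $N$* is given by $r=P/Q$, where $P,Q$ are coprime complex polynomials of degree at most $N$. With $A=-\Delta_x-k^2$, the truncated problem is
$$\text{(TP)}\qquad -\Delta u_r-k^2u_r=f\ \text{ in }\Omega_L,\qquad Q(A)\partial_yu_r+P(A)u_r=0\ \text{ on }\Gamma_L .$$
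The solution is sought in the analogue of $V$ on $\Omega_L$, and $f\in V'$ acts by restriction. We write $G_rf=u_r|_{\Omega_H}$.

**Remark 2.1.** Discretize in $y$ a PML with any profile, using any mesh and $N$ basis functions. The result is a system $(\mathsf K+\mathsf MA)\mathbf u=-(\partial_yu_r)\mathbf e_1$ with $N\times N$ matrices and $\mathbf u_1=u_r|_{\Gamma_L}$. By Cramer's rule this is a local condition of order $N$. Tensor-product infinite elements and Padé conditions are also of this type.

Define the local error by
$$E(r,\Omega)=\sup\big\{\|G_rf-Gf\|_{H^1(D)}:\ |f(v)|\le\|v\|_{H^1(D)}\text{ for all }v\in V\big\}.$$
Set $E(r,\Omega)=\infty$ unless (TP) is uniquely solvable for every $f\in V'$. The main result is the following.

**Theorem 2.2.** *For each $k>0$ there are $c,C>0$ such that, for all large $N$,*
$$cN^{-12}e^{-2\pi\sqrt N}\ \le\ \inf_{r\text{ of order }N}\ \sup_{\Omega\text{ admissible}}E(r,\Omega)\ \le\ CN^{6}e^{-2\pi\sqrt N}.$$

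It follows from the more precise Theorems 4.2 and 5.4. Both proofs show that a reflection coefficient $R(z)$ near the grazing value $z=0$ costs about $|z|^4|R(z)|$ in local error. For the upper bound we use the regularity of $\hat u$ at $|\xi|=k$. For the lower bound we differentiate the error with respect to the surface, which reveals the square of the truncated Green function far from the source. We then recover $R$ from that square.

## 3. Dirichlet-to-Neumann maps

The polynomial $p(z)=P(z^2)-zQ(z^2)$ is nonzero and has degree at most $2N+1$. Define
$$R(z)=\frac{p(z)}{p(-z)}=\frac{r-z}{r+z},\qquad R_t(z)=e^{-2tz}R(z).$$
For $H<y<L$ and almost every $\xi$, the function $\hat u_r$ is a multiple of $\psi(y)=e^{-zy}-R_Le^{zy}$. Hence the DtN symbol of (TP) on $\Gamma_H$ is
$$-\frac{\psi'(H)}{\psi(H)}=z+m,\qquad m=\frac{2zR_{L-H}}{1-R_{L-H}}.\tag{3.1}$$

If $z/\zeta=e^{t+i\theta}$ with $|\theta|\le\pi$, then
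$$2\log\Big|\frac{z+\zeta}{z-\zeta}\Big|=\varphi_\theta(t):=2\operatorname{artanh}\frac{\cos\theta}{\cosh t},\qquad\int_{\mathbb R}\varphi_\theta\,dt=\pi(\pi-2|\theta|).\tag{3.2}$$
The integral follows from $\varphi_\theta(t)=4\sum_{j\text{ odd}}j^{-1}e^{-j|t|}\cos j\theta$. The first lemma is a two-ray version of Newman's inequality [15].

**Lemma 3.1.** *For every condition of order $N$ and every measurable $I\Subset(0,\infty)$,*
$$\int_I\log|R(\tau)R(-i\tau)|\,\frac{d\tau}\tau\ge-(2N+1)\frac{\pi^2}2 .$$

*Proof.* A nonzero root $\zeta=|\zeta|e^{i(\theta-\pi/4)}$ of $p$ contributes $-\frac12(\varphi_{\theta-\pi/4}+\varphi_{\theta+\pi/4})(\log(\tau/|\zeta|))$ to the integrand. A root at $0$ contributes nothing. Since artanh is odd and increasing, the sum in parentheses has the sign of $\cos\theta$ for all $\tau$. If $\cos\theta\le0$, the contribution is nonnegative. If $|\theta|<\pi/2$, its integral over $I$ is at least its integral over $(0,\infty)$. By (3.2) this equals $-\pi^2+\pi(|\theta-\frac\pi4|+|\theta+\frac\pi4|)\ge-\pi^2/2$. ∎

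We now define the layer. Let
$$\sigma_j=N\exp\Big(\frac\pi2\big(\sqrt j-\sqrt N\big)\Big),\qquad\zeta_j=e^{-i\pi/4}\sigma_j,\qquad 0\le j\le N.\tag{3.3}$$
Above $\Gamma_L$ place $N$ linear elements of complex lengths $2/\zeta_N,\dots,2/\zeta_1$. Use the midpoint rule in each element and a Dirichlet condition at the top. Call the resulting condition $r_N^*$. Its mesh depends only on $N$.

The matrix of the $j$th element has diagonal entries $b=(z^2+\zeta_j^2)/(2\zeta_j)$ and off-diagonal entries $(z^2-\zeta_j^2)/(2\zeta_j)$. Placing this element below a condition $r$ produces the condition $(br+z^2)/(b+r)$, which multiplies $R$ by $(b-z)/(b+z)$. Starting from the Dirichlet value $R=1$, we obtain the formula of [10]:
$$R(z)=\prod_{j=1}^N\Big(\frac{\zeta_j-z}{\zeta_j+z}\Big)^2 .$$

**Lemma 3.2.** *For $r=r_N^*$ and large $N$,*
$$|m(z)|\le C\sigma_0^4(\sigma_0+|z|)^{-3}\qquad(\operatorname{Re}z\ge0,\ -k_1\le\operatorname{Im}z\le0).$$

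*Proof.* Put $\varphi=\varphi_{\pi/4}$, $t=\log(|z|/\sigma_0)$ and $t_j=\pi\sqrt j/2$. The function $\varphi$ is even and unimodal, with $\varphi(s)\le Ce^{-|s|}$ and integral $\pi^2/2$. Since $|\arg(z/\zeta_j)|\le\pi/4$,
$$-\log|R(z)|\ge\sum_{j=1}^N\varphi(t_j-t)\ge\frac8{\pi^2}\int_{-\infty}^{t_N}s\,\varphi(s-t)\,ds-C\ge4t-C(1+t_N)e^{t-t_N}-C .$$
As $e^{t-t_N}=|z|/N$, this says $|R(z)|\le C(\sigma_0/|z|)^4e^{C|z|/\sqrt N}$. For large $N$ it follows that $|R_{L-H}|\le C(\sigma_0/|z|)^4$ in the stated region. This proves the lemma for $|z|\ge C_1\sigma_0$, with $C_1$ large. For $|z|\le C_1\sigma_0$,
$$1-|R_{L-H}|\ge1-\Big|\frac{\zeta_1-z}{\zeta_1+z}\Big|^2=\frac{4\operatorname{Re}(z\bar\zeta_1)}{|z+\zeta_1|^2}\ge\frac{c|z|}{\sigma_0},$$
so $|m|\le C\sigma_0$. ∎

## 4. Local convergence of the discrete PML solution

In this section $r=r_N^*$ and $k\in[k_0,k_1]$. Constants depend only on $H,L,\ell,k_0,k_1$. The next lemma is an endpoint form, with a logarithmic loss, of the regularity given by the weighted estimates in [4].

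**Lemma 4.1.** *Let $|f(v)|\le\|v\|_{H^1(D)}$ and $u=Gf$. Put $U(s)=\hat u(s\,\cdot,H)\in L^2(\mathbb S^{d-1})$. For $|s-k|\le k/2$,*
$$\|U(s)\|\le C,\qquad\|U(s)-U(k)\|\le C|s-k|^{1/2}\log^{3/2}(2+|s-k|^{-1}).$$

*Proof.* Write $u_\theta=e^{i\theta\cdot x}u$ and $\omega(t)=\sup_{|\theta|\le t}\|u_\theta-u\|_V$ for $0<t\le1$. Then
$$a(u_\theta-u,v)=[a(u_\theta,v)-a(u,v_\theta)]+f(v_\theta-v).$$
The last term and the volume part of the bracket are $O(t\|v\|_V)$. The boundary part is the commutator of $T_z$ with $e^{i\theta\cdot x}$. Any two values $z_1,z_2$ of $z$ lie in one quadrant, so $|z_1+z_2|\ge\max(|z_2|,|z_1-z_2|)$. This gives
$$|z(\xi+\theta)-z(\xi)|\le Ct\big[1+(t+||\xi|-k|)^{-1/2}\big].$$
By Theorem 2.1,
$$\omega(t)^2\le Ct^2+Ct^2\int\frac{|\hat u(\xi,H)|^2}{t+||\xi|-k|}\,d\xi .\tag{4.1}$$
In particular $\omega(t)\le Ct^{1/2}$.

Split $u|_{\Gamma_H}$ into pieces supported in $|x|\le1$ for $j=0$ and in $2^{j-1}<|x|\le2^j$ for $j\ge1$. Let $a_j$ be their $L^2$ norms and $U_j$ the corresponding parts of $U$. Averaging $|e^{i\theta\cdot x}-1|^2$ over $|\theta|\le2^{-j}$ gives $a_j\le C\omega(2^{-j})$ for $j\ge1$. Plancherel's theorem and the Sobolev inequality in $s$ give the Agmon–Hörmander bounds
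$$\|U_j(s)\|\le C2^{j/2}a_j,\qquad\|U_j'(s)\|\le C2^{3j/2}a_j\qquad(|s-k|\le k/2).\tag{4.2}$$
Since $a_j\le C2^{-j/2}$, the $L^2$ norm of $\hat u(\cdot,H)$ on the shell $||\xi|-k|\le t$ is at most
$$C\sum_j\min\{1,(2^jt)^{1/2}\}a_j\le Ct^{1/2}\log(2/t).$$
Summing over dyadic shells in (4.1) now gives $\omega(t)\le Ct\log^{3/2}(2/t)$. Hence $a_j\le C(1+j)^{3/2}2^{-j}$. The first claim follows by summing (4.2). The second follows by summing $\min\{2^{j/2},|s-k|2^{3j/2}\}a_j$. ∎

The multiplier $\psi(y)/\psi(H)=e^{-z(y-H)}-m\sinh(z(y-H))/z$ extends $H^{1/2}(\Gamma_H)$ data to $H^1$ functions on $H<y<L$. Therefore (TP) is equivalent to
$$a(u_r,v)+\langle T_mu_r,v\rangle=f(v)\qquad(v\in V).$$
By Lemma 3.2, $\|T_m\|\le C\sigma_0\to0$. So for large $N$ this problem is uniquely solvable, with $\|G_r\|\le C$ and $\|u_r-u\|_V\le C\|T_mu\|_{L^2(\Gamma_H)}$.

Let $f$ and $\tilde f$ both satisfy the hypothesis of Lemma 4.1, and put $u=Gf$ and $v=G\tilde f$. By symmetry,
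$$\tilde f(u_r-u)=-\langle T_mu,v\rangle-\langle u_r-u,T_mv\rangle .\tag{4.3}$$
Use $\mu=z^2=|\xi|^2-k^2$ as radial variable and put $\mu_0=k_0^2/2$. For $|\mu|\ge\mu_0$ we have $|m|\le C\sigma_0^4$. Lemmas 3.2 and 4.1 give
$$\|T_mu\|_{L^2}^2\le C\sigma_0^8+C\sigma_0^8\int_{-\mu_0}^{\mu_0}(\sigma_0^2+|\mu|)^{-3}d\mu\le C\sigma_0^4 ,$$
and likewise for $v$. Thus the last term in (4.3) is $O(\sigma_0^4)$.

For the first term, Lemma 4.1 gives
$$\langle T_mu,v\rangle=\int_{-\mu_0}^{\mu_0}m\,\mathcal A(\mu)\,d\mu+O(\sigma_0^4),$$
where $|\mathcal A(0)|\le C$ and $|\mathcal A(\mu)-\mathcal A(0)|\le C|\mu|^{1/2}\log^{3/2}(2+|\mu|^{-1})$. As a function of $\mu$, $m$ is bounded and holomorphic in the lower half disc. Moving the path to the semicircle shows that $\int_{-\mu_0}^{\mu_0}m\,d\mu=O(\sigma_0^4)$. Also, by Lemma 3.2,
$$\int_{-\mu_0}^{\mu_0}|m|\,|\mathcal A(\mu)-\mathcal A(0)|\,d\mu\le C\sigma_0^4\log^{5/2}(1/\sigma_0).$$
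Now take the supremum over $\tilde f$ and recall that $\sigma_0^4=N^4e^{-2\pi\sqrt N}$. We have proved the following.

**Theorem 4.2.** *There are $C$ and $N_0$, depending only on $H,L,\ell,k_0,k_1$, such that for all $N\ge N_0$, all $k\in[k_0,k_1]$ and all admissible $\Omega$, problem (TP) with $r=r_N^*$ is uniquely solvable and*
$$\|G_r\|_{V'\to V}\le C,\qquad E(r_N^*,\Omega)\le CN^6e^{-2\pi\sqrt N}.$$

**Remark 4.1.** Condition (GC) was used only through Theorem 2.1. The estimate therefore also covers sound-soft obstacles below $y=H/2$ whenever (2.1) is well posed. The constants then depend on $\|G\|$.

## 5. A lower bound for every local condition

Fix $k>0$ and an arbitrarily small $c_*\in(0,H/2)$. Constants may depend on $k,H,L,\ell,c_*$, but never on $r$ or $N$. A condition of order $N$ also has every higher order, so we may assume that $N$ is large. Write $\Omega^\eta=\{y>\eta(x)\}$ and $\|\eta\|=\|\eta\|_\infty+\|\nabla\eta\|_\infty$.

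### 5.1. The flat surface

From now on $G$ and $G_r$ refer to $\Omega^0$. We may assume that (TP) is uniquely solvable there. Then $M(r):=\|G_r\|_{V'\to V}$ is finite by the closed graph theorem. No bound on it is assumed.

Solving the equation in $y$ shows that $G_r-G$ has the Fourier kernel
$$-\beta\,S(y)S(\tilde y),\qquad S(y)=\frac{\sinh zy}z,\qquad\beta=\frac{2zR_L}{1-R_L}.\tag{5.1}$$
Thus $G_r$ is symmetric. Since $M(r)<\infty$, the function $\beta$ is locally bounded in $\xi$.

Fix $h_0>0$ with $3h_0<\min\{1,H,\ell,\pi/k\}$. For $h\in[h_0,2h_0]$, let $f_h$ be a fixed smooth radial bump of radius $h_0/2$, centred at $(0,h)$. By the mean value theorem, we can normalize it so that $\int f_hv=v(0,h)$ for all solutions $v$ of the Helmholtz equation. Define
$$g=\partial_yGf_h|_{y=0},\qquad g_r=\partial_yG_rf_h|_{y=0},\qquad w_h=g_r-g,\qquad F_h=g_r^2-g^2 .$$
These are smooth functions of $x$ that depend only on $\rho=|x|$, and
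$$\hat g=e^{-hz},\qquad\hat g_r=\frac{e^{-hz}-R_Le^{hz}}{1-R_L},\qquad\hat w_h=-\beta S(h).\tag{5.2}$$
Since $R_L(-z)=1/R_L(z)$, the function $\hat g_r$ is even in $z$. It is therefore meromorphic in $s=|\xi|$. It has no real poles and decays exponentially as $|\operatorname{Re}s|\to\infty$ in horizontal strips.

With $\varrho=(\rho^2+h^2)^{1/2}$, we have $g=\frac{ikh}{2\varrho}H_1^{(1)}(k\varrho)$ for $d=1$ and $g=\frac{h(1-ik\varrho)}{2\pi\varrho^3}e^{ik\varrho}$ for $d=2$. Hence, writing $\langle\rho\rangle=1+\rho$,
$$c\langle\rho\rangle^{-1-d/2}\le|g(\rho)|\le C\langle\rho\rangle^{-1-d/2}.\tag{5.3}$$
Finally, $(G_r-G)f_h$ solves the homogeneous equation and vanishes on $y=0$. Odd reflection and interior regularity give
$$|w_h(0)|\le CE(r,\Omega^0).\tag{5.4}$$

### 5.2. Perturbing the surface

Below, $\partial^\nu$ denotes a derivative in $x$.

**Lemma 5.1.** *Let $1\le X\le\infty$, $0<\gamma\le h_0$ and $Z=\{|x|<X,\ 0<y<\gamma/4\}$. Suppose that $K,K'\ge2$ satisfy*
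$$\|G_r\|_{H^1(Z)'\to H^1(Z)}\le K,\qquad\|G_r\partial^\nu f_h\|_{H^1(Z)}\le K'\quad(|\nu|\le4).$$
*Let $\eta$ be real and supported in $|x|\le X$, with $\|\eta\|\le1$. For each $|\nu|\le4$ there is a function $J$, holomorphic for $|\alpha|\le\alpha_0:=c\gamma/K\le c_*$, such that*
$$|J(\alpha)-J(0)|\le CK'^2,\qquad J'(0)=-\int\eta\,\partial^\nu F_h\,dx,$$
*and $|J(\alpha)|\le CE(r,\Omega^{\alpha\eta})$ for real $\alpha$. If $E(r,\Omega^{\alpha\eta})\le\delta\le1$ for all real $|\alpha|\le\alpha_0$, then*
$$\Big|\int\eta\,\partial^\nu F_h\,dx\Big|\le C\gamma^{-1}K\delta\log(K'/\delta).\tag{5.5}$$

*Proof.* Put $\Theta=\eta(x)\chi_0(y/\gamma)$, where $\chi_0$ is smooth, $\chi_0(0)=1$, and $\chi_0=0$ on $[1/4,\infty)$. For small real $\alpha$, the map $(x,y)\mapsto(x,y+\alpha\Theta)$ is bi-Lipschitz from $\Omega^0$ onto $\Omega^{\alpha\eta}$ and is the identity outside $Z$. Pulling back adds to the Helmholtz form a symmetric form $B(\alpha)$ on $H^1(Z)$. This form is holomorphic for $|\alpha|\le c\gamma$ and has norm at most $C|\alpha|/\gamma$.

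Let $f_1,f_2$ be horizontal derivatives of $f_h$ of order at most four. The pulled-back problem with source $f_1$ reads $u=G_rf_1-G_rB(\alpha)u$. For $|\alpha|\le\alpha_0$ it is solved by a Neumann series in $H^1(Z)$, with $\|u\|_{H^1(Z)}\le2K'$. By symmetry,
$$f_2(u)=f_2(G_rf_1)-B(\alpha)(u,G_rf_2).$$
The last term is holomorphic and $O(K'^2)$. The derivative of $f_2(u)$ at $\alpha=0$ is $-B'(0)(G_rf_1,G_rf_2)$.

Suppose that $v$ is an $H^2$ solution of the Helmholtz equation in $0<y<h_0/4$ that vanishes on $y=0$. Then
$$B'(0)(v,v)=\int\big[\Theta_y(\nabla v\cdot\nabla v-k^2v^2)-2v_y\nabla\Theta\cdot\nabla v\big]=\int_{y=0}\eta\,v_y^2\,dx ,$$
because the integrand is the divergence of $\Theta(\nabla v\cdot\nabla v-k^2v^2)\mathbf e_y-2\Theta v_y\nabla v$. Polarization gives the corresponding formula for two solutions.

The same argument applies to $G$. Subtract the two expressions for $f_2(u)$ and sum over the pairs $(f_1,f_2)$ in Leibniz's formula for $\partial^\nu$. The resulting function $J$ has the stated properties.

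For (5.5), a Taylor polynomial of degree $l\le C\log(K'/\delta)$ is within $\delta$ of $J$ on $|\alpha|\le\alpha_0/2$. It is therefore $O(\delta)$ on the real segment. Bernstein's inequality at the midpoint gives $|J'(0)|\le Cl\delta/\alpha_0$. ∎

The next lemma removes all dependence on the stability of $r$.

**Lemma 5.2.** *Suppose that $E(r,\Omega^\eta)\le\delta\le1/e$ for all compactly supported $\eta$ with $\|\eta\|\le c_*$. Then for all $X\ge1$,*
$$\sum_{|\nu|\le2}\int_{|x|<X}|\partial^\nu F_{h_0}|\,dx\le C\delta\log^2(1/\delta)\,(1+\delta X^2)^2 .$$

*Proof.* Define
$$K_h(X)=2+\int|w_h(x)|(1+|x|/X)^{-6}dx .$$
Then $K_h(2X)\le64K_h(X)$. By (5.2), $\sup_hK_h(X)<\infty$.

Let $h_0\le h<h'\le2h_0$ and $\gamma=h'-h$. By (5.1), the Fourier kernel of $G_r-G$ and the transform of $(G_r-G)f_h$ are, respectively,
$$\hat w_h\,\frac{S(y)S(\tilde y)}{S(h)}\qquad\text{and}\qquad\hat w_{h'}\,\frac{S(y)S(h)}{S(h')} .$$
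The denominators have no real zeros because $kh'<\pi$. Let $y,\tilde y\le\gamma/4$. Then the first quotient and its first derivatives in each of $y,\tilde y$ are bounded in the Schwartz space. For the second quotient, each such seminorm is $O(\gamma^{-C})$. By Theorem 2.1 and Schur's test, Lemma 5.1 applies with $K=CK_h(X)$ and $K'=C\gamma^{-C}K_{h'}(X)$.

Convolution with a cut-off fundamental solution of $\Delta_x$ shows that any real $\phi$ with $|\phi|\le1$, supported in $|x|\le X$, can be written as
$$\phi=\Delta_x\eta_1+\eta_2,\qquad\|\eta_i\|\le C,\qquad\operatorname{supp}\eta_i\subset\{|x|\le X+1\}.\tag{5.6}$$
So (5.5) and duality give
$$\sum_{|\nu|\le2}\int_{|x|<X}|\partial^\nu F_h|\le C\gamma^{-1}\delta K_h(X)\mathcal L,\qquad\mathcal L=\log\frac{K_{h'}(X)}{\gamma\delta}.\tag{5.7}$$

Next use $|w_h|\le2|g|+|F_h|^{1/2}$. Apply Cauchy–Schwarz and (5.7) on the balls of radius $2^iX$. Since $d\le2$, (5.3) gives
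$$K_h(X)\le C\log(2X)+C\sum_{i\ge0}2^{-6i}\,2^iX\big[\gamma^{-1}\delta\,2^{6i}K_h(X)(1+i)\mathcal L\big]^{1/2}.$$
The series converges, so
$$K_h(X)\le C\log(2X)+C\gamma^{-1}\delta X^2\mathcal L.\tag{5.8}$$

Put $\lambda=\log(1/\delta)$, $Y=1+\delta X^2$, $h_j=(2-2^{-j})h_0$ and $K_j=K_{h_j}(X)$. Since $\log(2X)\le C(\lambda+\log Y)$, inequality (5.8) implies
$$K_j\le C2^jY(\lambda+j+\log K_{j+1})\le C4^j\lambda Y K_{j+1}^{1/2}.$$
The sequence $K_j$ is bounded, so iteration gives $K_1\le C(\lambda Y)^2$. For $h=h_0$ and $h'=h_1$ we therefore have $\mathcal L\le C(\lambda+\log Y)$ and $K_0\le CY(\lambda+\log Y)$. Inserting these in (5.7) proves the lemma. ∎

### 5.3. Recovering the reflection coefficient

From now on $h=h_0$, $w=w_{h_0}$ and $F=F_{h_0}$. Fix $\chi\in C_c^\infty(1/2,2)$ equal to $1$ on $[3/4,5/4]$.

**Lemma 5.3.** *Let $\varepsilon\ge e^{-N}$. Suppose that $|w(0)|\le\varepsilon$ and that, for all $X\ge1$ and $q\in\mathbb R$,*
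$$\sup_{\rho\le2X}|F(\rho)|+\Big|\int\chi(\rho/X)F(\rho)e^{iq\rho}\rho^{d-1}d\rho\Big|\le\varepsilon(1+\varepsilon X^2)^2.\tag{5.9}$$
*Then $\varepsilon\ge cN^{-10}e^{-2\pi\sqrt N}$.*

*Proof.* Put $\varepsilon_1=N^6\varepsilon$ and $\varepsilon_2=N^{10}\varepsilon$. We may assume that $\varepsilon_2$ is smaller than a suitable constant.

*Step 1: a pointwise bound for $F$.* This is a Nikolskii-type inequality in the spirit of [3]. Let $W=(1+\varepsilon X^2)^2$. By Lemma A.1 there is an exponential polynomial $\Pi$ of order at most $CN^6$ with
$$|(\rho/X)^{d-1}F(\rho)-\Pi(\rho)|\le C\varepsilon^2W\qquad(3X/4\le\rho\le5X/4).$$
Put $\Phi(\rho)=\rho^{d-1}F(\rho)$. The operator on $L^2(0,X/4)$ with kernel $\Phi(X+t-t')$ is a compression of a convolution, so its norm is at most $\varepsilon W$ by (5.9). Hence the operator with kernel $X^{d-1}\Pi(X+t-t')$ has norm at most $\varepsilon W+C\varepsilon^2WX^d$. Its rank is at most $CN^6$ and its trace is $X^d\Pi(X)/4$. Bounding the trace by rank times norm, and using (5.9) directly for $\rho\le1$, we obtain
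$$|F(\rho)|\le C\varepsilon_1\langle\rho\rangle^{-d}(1+\varepsilon_1\langle\rho\rangle^2)^3\qquad(\rho\ge0).$$

*Step 2: taking the square root.* Put $\kappa=\varepsilon_1\langle\rho\rangle^2$. By (5.3),
$$|g_r/g-1|\,|g_r/g+1|\le C\kappa(1+\kappa)^3 .$$
For a small $c_0$, the right side is less than $1$ on the interval where $\kappa\le c_0$. So $\operatorname{Re}(g_r/g)$ does not vanish there. It is positive at $\rho=0$, hence on the whole interval, and $|w|\le C\kappa|g|$ follows. For $\kappa\ge c_0$ we use $|w|\le2|g|+|F|^{1/2}\le C\kappa^2|g|$. In both cases
$$|w(\rho)|\le C\varepsilon_1\langle\rho\rangle^{1-d/2}(1+\varepsilon_1\langle\rho\rangle^2).\tag{5.10}$$

*Step 3: averages of $\hat w$.* Fix a nonzero $\phi\in C_c^\infty(0,1)$ with $\phi\ge0$. Let $[s_0,s_0+t]\subset[k/2,2k]$ with $t\ge c\varepsilon_1^{1/2}$. Integration by parts, using the asymptotics of the Bessel function $J_0$ when $d=2$, bounds the Fourier transform of $\phi((|\xi|-s_0)/t)$ by $Ct\langle\rho\rangle^{(1-d)/2}\langle t\rho\rangle^{-4}$. By (5.10),
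$$\frac1t\Big|\int\hat w(\xi)\,\phi\Big(\frac{|\xi|-s_0}t\Big)d\xi\Big|\le C\varepsilon_1\int_0^\infty\frac{\langle\rho\rangle^{1/2}(1+\varepsilon_1\langle\rho\rangle^2)}{\langle t\rho\rangle^4}\,d\rho\le C\varepsilon_1t^{-3/2}.\tag{5.11}$$

*Step 4: from averages to values.* The rational functions $R$ and $R'-2LR$ have at most $CN$ zeros and poles, counted with multiplicity. Call $\tau>0$ *good* if $|\log(\tau/|\zeta|)|\ge1/N$ for each such point $\zeta\ne0$. The remaining $\tau$ have total measure at most $C$ with respect to $d\tau/\tau$.

Let $\tau\in[\varepsilon_2^{1/4},\tau_1]$ be good, where $\tau_1<1$ is a small constant. Let $z_0=\tau$ or $z_0=-i\tau$, and consider the segment $I=\{z_0(1+v):0\le v\le c_1N^{-2}\}$. On $I$, the logarithmic derivatives of $R_L$, $R_L'$ and $\sinh hz$ are $O(N^2/\tau)$. For small $c_1$, each of these three functions stays within one percent of its value at $z_0$.

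Consequently $|1-R_L(z_1)|\ge0.49|R_L'(z_0)||I|$ at one endpoint $z_1$ of $I$. On the hundredth of $I$ adjacent to $z_1$, the function $1-R_L$ stays within three percent of its value at $z_1$. Since $\hat w=-2\sinh(hz)R_L/(1-R_L)$, we have $|\hat w(z)/\hat w(z_1)-1|\le1/2$ on that subsegment.

The subsegment corresponds to an interval of values of $|\xi|$ whose length is $t\asymp\tau^2N^{-2}\ge\varepsilon_1^{1/2}$. So (5.11) and $|\sinh hz_1|\ge c\tau$ give
$$\Big|\frac{R_L(z_1)}{1-R_L(z_1)}\Big|\le C\varepsilon_1N^3\tau^{-4}=\frac CN\,\varepsilon_2\tau^{-4}.$$
For large $N$ the right side is below $1/2$, and we conclude that $|R(z_0)|\le\varepsilon_2\tau^{-4}$.

*Step 5: counting.* Put $\lambda=\log(1/\varepsilon_2)$. On $[\varepsilon_2^{1/4},1]$ the function $\log(\tau^4/\varepsilon_2)$ lies between $0$ and $\lambda$, and its integral against $d\tau/\tau$ is $\lambda^2/8$. Apply Lemma 3.1 to the good points of $[\varepsilon_2^{1/4},\tau_1]$. With Step 4, this gives
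$$\frac{\lambda^2}4-C\lambda\le(2N+1)\frac{\pi^2}2 .$$
Thus $\lambda\le2\pi\sqrt N+C$. ∎

### 5.4. Optimality

**Theorem 5.4.** *For every local condition $r$ of order $N\ge1$ there is a compactly supported Lipschitz function $\eta$ with $\|\eta\|\le c_*$ such that*
$$E(r,\Omega^\eta)\ge cN^{-12}e^{-2\pi\sqrt N}.$$

*Proof.* Let $\delta$ be the larger of $e^{-N}$ and the supremum of $E(r,\Omega^\eta)$ over these $\eta$. We may assume $\delta\le1/e$. Use Lemma 5.2, estimate (5.4), and the embedding $W^{2,1}\subset L^\infty$ on unit cubes of $\mathbb R^d$. They give the hypotheses of Lemma 5.3 with $\varepsilon=CN^2\delta$. Hence $\delta\ge cN^{-12}e^{-2\pi\sqrt N}$. For large $N$ this exceeds $e^{-N}$, so $\delta$ equals the supremum. ∎

This completes the proof of Theorem 2.2. For stable conditions, the surface can be taken periodic, or alternatively independent of $N$.

**Theorem 5.5.** *(1) Let $d=1$, and let $r$ have order $N$ with $M(r)<\infty$. There is a sinusoid $\eta=\alpha\cos qx$ with $\|\eta\|\le c_*$ such that*
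$$E(r,\Omega^\eta)\ge c\,(1+M(r))^{-2}N^{-11}e^{-2\pi\sqrt N}.$$

*(2) Let $d\in\{1,2\}$, and let $r_N$ have order $N$ with $\sup_NM(r_N)<\infty$. For each $b>2\pi$ there is one $\eta$ with $\|\eta\|\le c_*$ such that $E(r_N,\Omega^\eta)\ge e^{-b\sqrt N}$ for infinitely many $N$.*

*Proof.* In both parts we use Lemma 5.1 with $X=\infty$, $\gamma=h=h_0$ and $K=K'=C(1+M)$. Here $M=M(r)$ in (1) and $M=\sup_NM(r_N)$ in (2).

(1) Let $\delta$ be the larger of $K^{-2}e^{-N}$ and the supremum of $E$ over these sinusoids. We may assume $\delta\le1$. Apply (5.5) to $\eta=\cos(qx)/(1+|q|)$ with $\nu=0$ and $\nu=4$. Since $F$ is even and integrable,
$$(1+q^4)|\hat F(q)|\le C(1+|q|)K^2N\delta .$$
This bounds $\|\hat F\|_\infty$ and $\|F\|_\infty$ by $CK^2N\delta$. The Fourier transform of $\chi(\cdot/X)$ has $L^1$ norm independent of $X$. So, with (5.4), Lemma 5.3 applies with $\varepsilon=CK^2N\delta$. Conclude as in Theorem 5.4.

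(2) Suppose that no such surface exists, and fix $b'\in(2\pi,b)$. Fix also $\eta$ with $\|\eta\|\le1$ and $|\nu|\le4$. Let $J_N$ and $F^{(N)}$ be the functions associated with $r_N$. For each real $|\alpha|\le\alpha_0$, we have $|J_N(\alpha)|\le Ce^{-b\sqrt N}$ for all large $N$. The set of $\alpha$ where this fails therefore has measure tending to zero.

On $|\alpha|\le\alpha_0/2$, approximate $J_N$ within $e^{-b\sqrt N}$ by a Taylor polynomial of degree $O(\sqrt N)$. By the Remez inequality, this polynomial is at most $e^{-(b-o(1))\sqrt N}$ on the whole real segment. Bernstein's inequality then gives
$$\Big|\int\eta\,\partial^\nu F^{(N)}dx\Big|\le C_\eta e^{-b'\sqrt N}.$$
By the uniform boundedness principle we can take $C_\eta\le C\|\eta\|$. By (5.6), $\|F^{(N)}\|_{W^{2,1}}\le Ce^{-b'\sqrt N}$. Together with (5.4), this contradicts Lemma 5.3 for large $N$. ∎

## 6. Conclusions and discussions

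The graded layer (3.3) provides the uniformly accurate truncation requested in [13]. It needs no information about the surface, its period or its Rayleigh anomalies. Its stretched thickness is of order $1/\sigma_0$, which is consistent with the fourth-order behaviour of the continuous PML found in [13], but $N$ unknowns suffice to represent it. Theorem 5.4 shows that no choice of profile, vertical mesh or rational coefficients improves the exponent $2\pi\sqrt N$. In particular, uniform exponential convergence in $N$ is impossible.

The lower bound concerns conditions that are rational in $\Delta_x$ and are chosen independently of the surface. It does not cover layers whose coefficients vary with $x$, or conditions designed for one known period. The powers of $N$ in Theorem 2.2 have not been optimized. Horizontal truncation and discretization of the physical region are separate sources of error.

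## Appendix A. Approximation by exponential polynomials

An *exponential polynomial of order at most $n$* is a function lying in a translation-invariant space of smooth functions of dimension at most $n$. Orders add under sums and multiply under products. For such a function $\Pi$, the kernel $\Pi(X+t-t')$ has rank at most $n$.

**Lemma A.1.** *For large $N$ and each $X\ge1$, there is an exponential polynomial $\Pi$ of order at most $CN^6$ such that, on $I_X=[3X/4,5X/4]$,*
$$|(\rho/X)^{d-1}F(\rho)-\Pi(\rho)|\le Ce^{-2N}\big(1+\sup_{I_X}|F|\big).$$

*Proof. Step 1: a line on which $\hat g_r$ is controlled.* The function $R$ has at most $4N+2$ zeros and poles. So for some $\tau_0\in[2N^2,CN^2]$, the strip $|\operatorname{Im}z-\tau_0|\le10/L$ has distance at least $1+20(2N+1)/L$ from all of them. In this strip $|R|^{\pm1}\le(1+2|z|)^{2N+1}$, and $\Lambda=\log R_L$ satisfies $|\Lambda'+2L|\le L/10$.

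It follows that $\operatorname{Re}\Lambda$ vanishes at some point of the middle line. Rouché's theorem, on the disc of radius $10/L$ about that point, gives $z_*$ with $R_L(z_*)=-1$. On the horizontal line through $z_*$ we have $R_L=-e^\zeta$ with $|\operatorname{Im}\zeta|\le|\operatorname{Re}\zeta|/19$. Hence $|1-R_L|\ge c\max(1,|R_L|)$ there. By (5.2),
$$|\hat g_r|\le C(1+2|z|)^{2N+1}e^{-h|\operatorname{Re}z|}\qquad(\operatorname{Im}z=\operatorname{Im}z_*).\tag{A.1}$$

*Step 2: residues.* Fourier inversion gives
$$g_r(\rho)=\frac1{2\pi}\int_{\mathbb R}\hat g_r(s)e^{is\rho}ds\quad(d=1),\qquad g_r(\rho)=\frac1{4\pi}\int_{\mathbb R+i0}\hat g_r(s)H_0^{(1)}(s\rho)\,s\,ds\quad(d=2).$$
Move the path to $s=z(1+k^2/z^2)^{1/2}$ with $\operatorname{Im}z=\operatorname{Im}z_*$. On the new path $\operatorname{Im}s\ge N^2$. For $\rho\ge3/4$, (A.1) bounds the new integral by $\exp(-\frac34N^2+CN\log N)\le e^{-2N}$.

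The poles $s_1,\dots,s_n$ that are crossed correspond, with multiplicity, to zeros of $p(-z)e^{Lz}-p(z)e^{-Lz}$ with $|\operatorname{Im}z|\le CN^2$. By the Pólya–Szegő bound [16, Part Three, Problem 206.2], this function has at most $2LT/\pi+2\deg p+1$ zeros in $|\operatorname{Im}z|\le T$. Thus $n\le CN^2$. The sum $\Sigma(\rho)$ of the residue terms is annihilated by $\prod_j(\Delta_x+s_j^2)$ for $\rho>0$.

*Step 3: reduction to exponentials.* Put $\rho=X(1+t)$ with $|t|\le1/4$, and $\Upsilon(t)=(1+t)^{(d-1)/2}\Sigma(\rho)$. If $d=1$, then $\Upsilon$ is already an exponential polynomial of order at most $2n$. If $d=2$, it is annihilated by $\prod_j(\partial_t^2-q+X^2s_j^2)$, where $q(t)=-\frac14(1+t)^{-2}$.

In that case we use the transmutation operator [14, §1.2]
$$\mathcal TY(t)=Y(t)+\int_{-t}^t\mathsf H\Big(\frac{t+t'}2,\frac{t-t'}2\Big)Y(t')\,dt',$$
whose kernel solves
$$\mathsf H(u,v)=\frac12\int_0^uq(u')\,du'+\int_0^u\!\!\int_0^vq(u'+v')\mathsf H(u',v')\,dv'du' .$$
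It satisfies $(\partial_t^2-q)\mathcal T=\mathcal T\partial_t^2$. Successive approximation shows that $\mathsf H$ is holomorphic for $|u|+|v|<1$. By Gronwall's inequality, $\|Y\|_\infty\le C\|\mathcal TY\|_\infty$ on $[-1/4,1/4]$. Comparing dimensions gives $\Upsilon=\mathcal TY$ for some $Y$ in $\mathcal V=\ker\prod_j(\partial_t^2+X^2s_j^2)$.

Replace $\mathsf H$ by its Taylor polynomial of degree $3N$. Only the region $|u|+|v|\le1/4$ is used, so $\Upsilon$ changes by at most $C2^{-3N}\|\Upsilon\|_\infty$. The new function lies in the span of products of polynomials of degree at most $6N+1$ with elements of $\mathcal V+\mathbb C$. Its order is therefore at most $CN^3$.

In both dimensions, then, $(\rho/X)^{(d-1)/2}g_r$ is within $Ce^{-2N}(1+\sup_{I_X}|g_r|)$ of an exponential polynomial of order at most $CN^3$.

*Step 4: squaring.* By the explicit formulas for $g$, the function $e^{-ik\rho}(\rho/X)^{(d-1)/2}g(\rho)$ is holomorphic and uniformly bounded for $|\rho-X|\le X/2$. Its Taylor polynomial of degree $3N$ approximates it on $I_X$ within $Ce^{-2N}$. Square the approximations of $g_r$ and $g$, subtract, and use $|g_r|^2\le C+|F|$. ∎
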